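\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bI}{\mathbf{I}}

\begin{document}

\title{Fast Fermi Acceleration outside a Set of Finite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fast particle can draw energy from a slow periodic change of its Hamiltonian. Pereira and Turaev argued, by means of a random model, that in a homogeneous non-ergodic system the energy then grows exponentially and the entropy linearly. We prove such growth for smooth Hamiltonians, for all time and without statistical hypotheses. For every number $n\ge2$ of degrees of freedom we give an explicit system in which all initial conditions outside a set of finite volume accelerate exponentially. We show that every homogeneous Hamiltonian with an elliptic periodic orbit admits an arbitrarily small periodic forcing that exponentially accelerates a positive fraction of the high-energy orbits. Finally, we give a periodic quartic potential in $\R^6$ for which every orbit from an open set accelerates at an explicit exponential rate.
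\end{abstract}

\section{Introduction}

Let $H_t(q,p)$ be a Hamiltonian whose parameters are periodic functions of time. Along the solutions of
\begin{equation}\label{sys}
\dot q=\partial_pH_t,\qquad \dot p=-\partial_qH_t
\end{equation}
the energy $E=H_t(q,p)$ changes at the rate $\partial_tH_t$. We ask whether these changes can add up to exponential growth for a large set of initial conditions when $H_t$ is smooth.

The question goes back to Fermi's theory of cosmic rays \cite{Fermi}. The variables $(q,p)$ describe a light particle, and the time dependence describes heavy bodies that move slowly in comparison. With one degree of freedom, invariant curves keep the energy bounded, for instance in superquadratic polynomial potentials with smooth periodic coefficients \cite{LL}. With more degrees of freedom, the Anosov--Kasuga adiabatic invariant \cite{An,Kas} obstructs fast growth if the frozen system is ergodic. Exponential growth was predicted, and observed numerically, in billiards that lose ergodicity during the cycle \cite{RST,GRST,mushroom}.

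Pereira and Turaev \cite{PT} extended this prediction to general homogeneous Hamiltonians. They assume that the fast motion ergodises instantly and hops between ergodic components as a Markov chain. In the resulting model the entropy cannot decrease. Barring a degeneracy, the logarithm of the energy is then a random walk with positive drift. Their argument does not give a theorem about (\ref{sys}). The hypotheses are unproved, and averaging controls only finitely many periods, discarding a set of initial conditions in each.

The rigorous results known to us are of two kinds. In smooth systems, individual accelerating orbits have been constructed near hyperbolic sets \cite{GT,Clarke}, with no lower bound on their measure. Exponential growth on a set of infinite measure was proved by Zhou \cite{Zhou} and by Karagulyan and Zhou \cite{KZ} for rectangular billiards with moving slits. There the dynamics is discontinuous, and the horizontal speed of the particle is fixed in resonance with the slits. We know of no earlier proof of exponential Fermi acceleration on a set of positive measure in a smooth system.

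We give three such results. In each, the frozen system has a continuous symmetry in the relevant region, and the symmetry group changes during the cycle. One period then expands the action variables by a deterministic rule. This rule fails only on a set of finite volume, which is small enough for the rule to be iterated forever.

\subsection{Assumptions and claims}\label{ac}

The phase space $\cX$ is a symplectic manifold of dimension $2n$ with a group of scalings $\Phi_s$, $s>0$, where $\Phi_s$ multiplies the symplectic form by $s$. A function has \emph{degree} $\gamma$ if $f\circ\Phi_s=s^\gamma f$. A \emph{cone} is a set invariant under the scalings. We work in the setting of \cite{PT}:
\begin{itemize}
\item[A1] $H_t$ is positive, has degree $\gamma>1$, and has compact level sets;
\item[A2] $H_t$ is $C^\infty$ in all variables, and $H_{t+1}=H_t$;
\item[A3] the frozen system is not ergodic on its energy levels during at least a part of the period.
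\end{itemize}
For example, a particle in a positive quartic potential has $\cX=\R^{2n}\setminus\{0\}$, $\Phi_s(q,p)=(s^{1/3}q,s^{2/3}p)$ and $\gamma=4/3$. The condition $\gamma>1$ makes the motion fast at high energy.

Let $F$ be the period map of (\ref{sys}), and let $E_j=H_0\circ F^j$. Since $\partial_t\ln H_t$ is bounded, so is $\ln(E_{j+1}/E_j)$. We say that an orbit \emph{accelerates with factor} $\zeta>1$ if $E_{j+1}/E_j\to\zeta$. The volume below energy $E$ is proportional to $E^\alpha$, where $\alpha=n/\gamma$. For an initial probability distribution $\nu$, the entropy of \cite{PT} changes in $j$ periods by
\[
S_j-S_0=\alpha\int\ln(E_j/E_0)\,d\nu .
\]

\medskip
{\bf Exponential growth outside a finite volume.} The first result gives the growth laws for energy and entropy on the whole phase space.

\begin{theorem}\label{t1}
For every $n\ge2$ there is an explicit system on $\R^{2n}\setminus\{0\}$, satisfying A1--A3 with $\gamma=2$, and an invariant set $Y$ of finite Lebesgue measure, such that every orbit outside $Y$ accelerates with factor $4^{n-1}$. For every absolutely continuous $\nu$,
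\[
\lim_{j\to\infty}\frac{S_j-S_0}{j}=\bigl(1-\nu(Y)\bigr)\,n(n-1)\ln2 .
\]
\end{theorem}

Finite volume is stronger than the property that the fraction of exceptional orbits tends to zero with the energy, which is the type of conclusion obtained in \cite{KZ}.

\medskip
{\bf Acceleration near every elliptic orbit.} The universality asserted in \cite{PT} holds in the following form. We call a periodic orbit \emph{elliptic} if its $2n-2$ non-trivial multipliers are distinct and lie on the unit circle.

\begin{theorem}\label{t2}
Let $n\ge2$, and let $H$ be an autonomous Hamiltonian satisfying A1, with an elliptic periodic orbit. For every $r$ there are systems $H_t$ satisfying A1--A3, arbitrarily $C^r$-close to $H$ on $\{H=1\}\times\R/\mathbb Z$, with the following property. In some non-empty open cone, all initial conditions outside a set of finite volume accelerate with the same factor $\zeta>1$.
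\end{theorem}

Nothing is assumed about the rest of the phase space, which may be chaotic. The theorem applies to the Hamiltonian studied in \cite{PT}, with potential $\frac a4(q_1^4+q_2^4)+\frac b2q_1^2q_2^2$, when $b/a>0$ is small. Indeed, the orbit $q_2=p_2=0$ has the variational equation $\ddot\xi+bq_1(t)^2\xi=0$, which is elliptic by Lyapunov's criterion. The forcing in Theorem~\ref{t2} depends on both $q$ and $p$.

\medskip
{\bf An open set of accelerating orbits.} Forcing by a polynomial potential is also sufficient, and then no orbit in the cone needs to be discarded at high energy.

\begin{theorem}\label{t3}
There is an explicit positive definite quartic form $U_t$ on $\R^6$, with smooth $1$-periodic coefficients, for which $H_t=\frac12|p|^2+U_t(q)$ satisfies A1--A3 and has the following property. Every orbit that starts in a certain non-empty open cone with sufficiently large energy satisfies
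\[
E_j\sim c\,(3+2\sqrt2)^{4j/3}\qquad (j\to\infty),
\]
where $c>0$ depends on the orbit.
\end{theorem}

The forcing in all three theorems is constructed. We do not prove acceleration for generic forcing, or for the particular cycle simulated in \cite{PT}. Nor do we prove the log-Gaussian law proposed there: in our systems the gain per period tends to a constant.

Several ingredients have precedents. The exchange of actions in one slow passage through a resonance, used in Section~\ref{osc}, was derived by Bazzani, Capoani and Giovannozzi \cite{BCG}. Lemma~\ref{cross} is a simple version of Neishtadt's averaging theorem for separatrix crossing \cite{Nei}. Turaev \cite{Tur} obtained exponential growth in quantum systems by creating and destroying a quantum number, and adiabatic cycles that reverse an action variable appear in \cite{TC}. Section~\ref{mixed} combines transport in a moving resonance, which is the principle of the synchrotron \cite{McM}, with isochronous regions like those of \cite{GT2}. The use of a spare complex coordinate to shear a torus in Section~\ref{quartic} was suggested by Chekanov's classification of product tori \cite{Che}.

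\section{Entropy growth}\label{entropy}

We first show how an estimate for one period yields the long-time growth of energy and entropy. We then prove the two adiabatic estimates that will supply it. The letters $c,C$ in estimates denote positive constants, $|B|$ is the volume of a set $B$, and $X_k$ is the Hamiltonian vector field of $k$.

\subsection{From one period to infinitely many}

Let $v$ be a measurable function with $C^{-1}\le v/H_0^{1/\gamma}\le C$. We call a set $B$ \emph{thin} if $\int_B(1+\ln^+v)<\infty$. This notion does not depend on the choice of $v$. It is preserved by finite unions and by the evolution over a bounded time, and the sets $\{v\le R\}$ are thin. For a thin set,
\begin{equation}\label{thin}
\sum_{j\ge0}\bigl|B\cap\{v\ge c\lambda^j\}\bigr|<\infty\qquad\text{for all }c>0,\ \lambda>1 .
\end{equation}

\begin{lemma}\label{iter}
Let $B\supset\{v\le1\}$ be thin, let $\cC$ be measurable, and suppose that for some $\lambda>1$
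\begin{equation}\label{in}
z\in\cC\setminus B\quad\Longrightarrow\quad Fz\in\cC,\quad v(Fz)\ge\lambda v(z).
\end{equation}
Call a point \emph{escaping} if its orbit eventually stays in $\cC\setminus B$.
\begin{itemize}
\item[(a)] The non-escaping points of $\cC$ form a set of finite volume.
\item[(b)] For every thin set $B'$, almost every escaping point visits $B'$ finitely often.
\item[(c)] Suppose also that $v(Fz)\le v(z)/\lambda$ whenever $z\notin B$ and $z,Fz\notin\cC$. Then the set $Y_0$ of all non-escaping points of $\cX$ has finite volume, and $j^{-1}\ln E_j\to0$ almost everywhere on it.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If the orbit of $z\in\cC\setminus B$ first meets $B$ at time $j$, then $v(F^jz)\ge\lambda^j$. Since $F$ preserves volume, (\ref{thin}) bounds the volume of all such points.

(b) Every escaping point belongs to a set $Z_K=\{v\circ F^j\ge\lambda^j/K\text{ for all }j\ge0\}$ with $K\in\mathbb N$. By (\ref{thin}), $\sum_j|Z_K\cap F^{-j}B'|<\infty$, and the Borel--Cantelli lemma applies.

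(c) An orbit that eventually avoids $B$ cannot then stay outside $\cC$, because $v$ would fall below $1$. Hence $Y_0$ is the set of points that visit $B$ infinitely often, and it is invariant. Let $T$ be the first return map of $B_0=B\cap Y_0$, with return time $\tau$. It is injective and preserves the finite volume of $B_0$, so it is onto up to a null set. Almost every point of $Y_0$ therefore lies on an excursion between two visits to $B_0$, and $|Y_0|\le\int_{B_0}\tau$.

For $z\in B_0$, the points $Fz,\dots,F^{\tau-1}z$ have $v>1$. They form a string outside $\cC$, along which $v$ decreases geometrically, followed by a string in $\cC$, along which it increases geometrically. Either string may be empty. Thus
\[
\tau(z)\le2+\frac{\ln^+v(Fz)+\ln^+v(Tz)}{\ln\lambda}.
\]
This is integrable on $B_0$, since $B$ is thin and $T$ preserves volume. Finally, $j^{-1}\ln(E_j/E_0)$ converges almost everywhere on $Y_0$ by Birkhoff's theorem, and the limit is zero by Poincar\'e recurrence.
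\end{proof}

\subsection{Passage through a separatrix}

Let $\Sigma$ be a surface with an area form, either closed or of infinite area. It may have one cone point of order two, near which we work on the double cover. Consider
\begin{equation}\label{red}
\dot w=\Lambda X_{k_t}(w),\qquad t_0\le t\le t_1,
\end{equation}
where $\Lambda$ is large and $k_t$ is smooth. We assume that the sets $\{(t,w):k_t(w)\le\kappa\}$ are compact and that all levels of $k_t$ have zero area. Then $A(t,\kappa)=\operatorname{area}\{k_t\le\kappa\}$ is continuous. Along a solution we write $\kappa(t)=k_t(w(t))$ and $A(t)=A(t,\kappa(t))$.

Fix $A^*>0$. Suppose that finitely many instants divide $[t_0,t_1]$ into open intervals, each of one of two types:
\begin{itemize}
\item[(R)] Every critical value $\kappa$ with $A(t,\kappa)\le A^*$ is the minimum or the maximum of $k_t$.
\item[(S)] The only critical value other than the minimum and the maximum is $0$. The only critical point on $\{k_t=0\}$ is a non-degenerate saddle $o$, independent of $t$. The function $\partial_tk_t$ does not change sign, and it does not vanish on $\{k_t=0\}\setminus\{o\}$.
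\end{itemize}
On these intervals, suppose also that each regular level with $A\le A^*$ is either one circle, or two circles exchanged by an area-preserving map that preserves $k_t$ and $\partial_tk_t$.

\begin{lemma}\label{cross}
For every $\eps>0$ there is $c>0$ such that the following holds for large $\Lambda$. Apart from a set of initial conditions of area at most $e^{-c\sqrt\Lambda}$, all solutions with $A(t_0)\le A^*/2$ satisfy $|A(t)-A(t_0)|\le\eps$ on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
We may take $\eps<A^*/4$, and it suffices to follow a solution while $A\le3A^*/4$. There $\dot\kappa=\partial_tk_t$ is bounded, so $A(t)$ has a modulus of continuity independent of $\Lambda$. Remove neighbourhoods of $t_0$, $t_1$ and the dividing instants, so short that together they contribute at most $\eps/2$. It remains to show that on a closed interval $\cT$ of type (R) or (S) the oscillation of $A(t)$ tends to zero as $\Lambda\to\infty$, uniformly outside an exceptional set. Steps 1 and 2 concern type (S) only.

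\emph{Step 1: the saddle.} Choose coordinates $u=(u_1,u_2)$ centred at $o$, smooth in $t$, in which the linear part of $X_{k_t}$ is $\operatorname{diag}(\mu_t,-\mu_t)$, with $\mu_t\ge\mu>0$. Use the fast time $s=\Lambda t$. In a small disc $D=\{|u|\le\varrho\}$, and for large $\Lambda$, the function $g=u_1^2-u_2^2$ satisfies
\[
dg/ds\ge\mu|u|^2\ge\mu|g| .
\]
Suppose a solution stays in $D$ for $|s-s_0|\le T/2$, with $T\ge2$. Positive values of $g$ grow exponentially forwards, and negative ones backwards. Hence $|g|\le Ce^{-\mu T/2}$ at $s_0$ and at $s_0+1$, and so $\int_{s_0}^{s_0+1}|u|^2ds\le Ce^{-\mu T/2}$. Since $|du/ds|\le C|u|$ and $|k_t|\le C|u|^2$, we obtain
\begin{equation}\label{mid}
|u|^2+|\kappa|\le Ce^{-\mu T/2}\qquad\text{for }|s-s_0|\le1 .
\end{equation}
Call a solution \emph{exceptional} if it stays in $D$ for a fast time $\sqrt\Lambda$ during $\cT$. By (\ref{mid}), at some integer fast time it lies in a disc of area $Ce^{-\mu\sqrt\Lambda/2}$. The flow preserves area, so the exceptional initial conditions have area at most $C\Lambda e^{-\mu\sqrt\Lambda/2}$.

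\emph{Step 2: time spent near the separatrix.} Take a non-exceptional solution. Since $\kappa$ is monotone, $\cT_\delta=\{t\in\cT:|\kappa(t)|\le\delta\}$ is an interval. Let $D'$ be the disc of radius $\varrho/2$. For all small $\delta$ we have $|\partial_tk_t|\ge c$ on $\{|k_t|\le\delta\}\setminus D'$. The part of $\cT_\delta$ spent outside $D'$ therefore has measure at most $C\delta$.

The rest of $\cT_\delta$ is covered by \emph{visits}: maximal subintervals spent in $D$ during which the solution meets $D'$. Every visit except the first and the last includes a crossing of $D\setminus D'$, which changes $\kappa$ by at least $c/\Lambda$. By monotonicity, at most $C(1+\eta\Lambda)$ visits have $|\kappa|\le\eta$ at their midpoint. By (\ref{mid}), the number of visits of fast duration greater than $T$ is at most $C(1+\Lambda\min\{\delta,e^{-\mu T/2}\})$. Integrating over $0\le T\le\sqrt\Lambda$ and dividing by $\Lambda$ gives
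\begin{equation}\label{layer}
\operatorname{length}\cT_\delta\le C\bigl(\delta\ln(1/\delta)+\Lambda^{-1/2}\bigr).
\end{equation}

\emph{Step 3: the limit.} Suppose the required uniform convergence fails along a sequence of non-exceptional solutions with $\Lambda\to\infty$. Passing to a subsequence, $\kappa(t)$ converges uniformly on some interval to a Lipschitz function $\kappa_\infty$ for which $A_\infty(t)=A(t,\kappa_\infty(t))\le3A^*/4$ is not constant.

Near a time when $\kappa_\infty$ is a regular value, the solutions follow closed frozen orbits of bounded period. Averaging $\dot\kappa=\partial_tk_t$ over one revolution gives
\[
\dot\kappa_\infty=\frac{\oint\partial_tk_t\,ds}{\oint ds}=-\frac{\partial_tA}{\partial_\kappa A}.
\]
If the level has two components, they give the same integrals. So $A_\infty$ is locally constant near such a time. In type (S), monotonicity and (\ref{layer}) show that $\kappa_\infty$ vanishes at most once. At all remaining times $A_\infty$ equals $0$ or the area of $\Sigma$. The continuous function $A_\infty$ thus takes at most countably many values. It is therefore constant, a contradiction.
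\end{proof}

\subsection{Motion near a minimum}

The next estimate holds in any dimension and has no exceptional set.

\begin{lemma}\label{min}
Let $k_t$, $t_0\le t\le t_1$, be a smooth family of Hamiltonians with a smooth family of non-degenerate minima $w_t$, where $k_t(w_t)=0$. Suppose that, in some smooth family of symplectic frames at $w_t$, the quadratic part $Q_t$ of $k_t$ satisfies $\partial_tQ_t\le g(t)Q_t$ with $g$ continuous. Then for every $\eps>0$, all solutions of (\ref{red}) that start in a small neighbourhood of $w_{t_0}$ satisfy
\[
k_{t_1}(w(t_1))\le \exp\Bigl(\eps+\int_{t_0}^{t_1}g\,dt\Bigr)\,k_{t_0}(w(t_0))+C/\Lambda
\]
for large $\Lambda$. The neighbourhood and $C$ do not depend on $\Lambda$, and are uniform in compact smooth families.
\end{lemma}

\begin{proof}
Extend the frames to Darboux charts centred at $w_t$. In these moving charts the Hamiltonian is $\Lambda k_t+G_t$, where $G_t$ is smooth and independent of $\Lambda$. Put $\eps'=\eps/(t_1-t_0)$. In a small ball we have $\partial_tk_t\le(g+\eps')k_t$, because the cubic remainder is small compared with $Q_t$. The function $f=k_t+G_t/\Lambda$ therefore satisfies
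\[
\dot f=\partial_tk_t+\partial_tG_t/\Lambda\le(g+\eps')f+C/\Lambda .
\]
Gronwall's inequality shows that the solution remains in the ball and gives the estimate.
\end{proof}

\section{Accelerating Systems}

Each cycle below consists of finitely many stages. We run every stage at a speed that is positive in its interior and vanishes to infinite order at its ends, so that A2 holds. Condition A3 holds because the frozen systems have additional integrals on invariant open sets. A prime denotes the value after one period.

\subsection{Coupled oscillators}\label{osc}

We prove Theorem~\ref{t1}. Put $z_i=(q_i+\ii p_i)/\sqrt2$, $I_i=|z_i|^2$ and $\Phi_sz=\sqrt s\,z$. The cycle starts at
\[
H_0=(I_1+\dots+I_n)^2 .
\]

\emph{One passage.} For $i<n$ and $m\in\{1,2\}$ let $L=I_i+mI_n$ and $N=L+\sum_{l\ne i,n}I_l$. Define
\begin{equation}\label{pass}
H=N^2+e^{-N/L}\Bigl(aLI_i+b\sqrt m\,L^{(3-m)/2}\operatorname{Re}(z_i^m\bar z_n)\Bigr).
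\end{equation}
The exponential factor makes $H$ smooth at $L=0$. In the \emph{passage} $(i,m)$, the parameters $(a,b)$ follow the broken line
\[
(1,0)\to(1,\tfrac12)\to(-1,\tfrac12)\to(-1,0).
\]
With $x=I_i/L$ and $\psi=m\arg z_i-\arg z_n$ we have
\[
H=N^2+e^{-N/L}L^2k,\qquad k=ax+b\,x^{m/2}\sqrt{1-x}\,\cos\psi .
\]
Since $|k|\le3/2$ and $L\le N$, the function $H$ is positive. It conserves $L$ and all $I_l$ with $l\ne i,n$. Reduction by these integrals gives (\ref{red}), with $\Lambda=me^{-N/L}L$, on a sphere with area element $dx\,d\psi$. For $m=2$ the pole $o=\{x=0\}$ is a cone point of order two.

We check the hypotheses of Lemma~\ref{cross} with $A^*=4\pi$, which is twice the total area. For $m=1$, the function $k$ is a non-constant affine function on a round sphere, so (R) holds and the regular levels are circles.

For $m=2$, write $\sqrt{1-x}\,e^{\ii\psi}=\xi+\ii\eta$. The complement of $o$ becomes the open unit disc, and
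\[
k=(1-\xi^2-\eta^2)(a+b\xi).
\]
The critical points in the disc are given by $\eta=0$ and $3b\xi^2+2a\xi-b=0$. This polynomial equals $-b$ at $0$ and $2(b\pm a)$ at $\pm1$. If $|a|>b$, there is one critical point in the disc. It and $o$ are the two extrema, and (R) holds.

If $|a|<b$, there are two critical points in the disc: the maximum and the minimum, on opposite sides of the chord $\xi=-a/b$. In the coordinate $u=\sqrt x\,e^{\ii\psi/2}$ on the double cover,
\[
k=a|u|^2+b\sqrt{1-|u|^2}\operatorname{Re}u^2,
\]
so $o$ is a non-degenerate saddle. Moreover $\partial_tk=\dot a\,x$ is negative except at $o$, and (S) holds. In both cases each non-empty region $\{\pm k>0\}$ is a disc with one critical point, so the regular levels are single circles.

At the start of the passage $A=2\pi x$, and at its end $A=2\pi(1-x)$. Hence, for any $\eps>0$, the passage acts by
\begin{equation}\label{swap}
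(I_i,I_n)\mapsto(mI_n,\ I_i/m)+O(\eps N)
\end{equation}
outside a thin set. Indeed, if $L\le\eps N$, then (\ref{swap}) follows from the conservation of $L$. If $L>\eps N$, then $\Lambda\ge\eps e^{-1/\eps}N$. By Lemma~\ref{cross}, for large $N$ the exceptional fraction of each reduced sphere is at most $e^{-c\sqrt N}$. The phase volume grows only polynomially in $N$, so the union of these exceptions is thin.

\emph{The cycle.} For $i=1,\dots,n-1$ in turn, perform the passage $(i,2)$ and then the passage $(i,1)$. Join the passages to each other, and to $H_0$, by linear interpolation. The interpolating Hamiltonians depend only on the actions and so conserve them. Up to the errors in (\ref{swap}), the two passages with index $i$ act by
\[
(I_i,I_n)\mapsto(2I_n,I_i/2)\mapsto(I_i/2,2I_n).
\]
Put $P=I_1+\dots+I_{n-1}$ and $v=\max\{P,I_n\}$. For every $\eps>0$ there is thus a thin set $B_\eps$ outside which
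\begin{equation}\label{hyp}
|I_n'-2^{n-1}I_n|\le\eps v,\qquad|P'-P/2|\le\eps v .
\end{equation}

All hypotheses of Lemma~\ref{iter} now hold with $\cC=\{P\le I_n\}$, $B=B_{1/6}\cup\{v\le1\}$ and $\lambda=3/2$. So $Y_0$ has finite volume. Apply part (b) to the sets $B_{1/l}$, $l\in\mathbb N$. Along almost every escaping orbit, (\ref{hyp}) then holds with $\eps$ tending to zero. It follows that $P/I_n\to0$ and $I_n'/I_n\to2^{n-1}$, and therefore $E_{j+1}/E_j\to4^{n-1}$.

Let $Y$ be the invariant set where this limit fails. It differs from $Y_0$ by a null set. The uniformly bounded functions $j^{-1}\ln(E_j/E_0)$ tend to $\ln4^{n-1}$ outside $Y$, and to zero almost everywhere on $Y$. Since $\alpha=n/2$, dominated convergence gives the entropy formula. \qed

\subsection{Mixed phase space}\label{mixed}

We prove Theorem~\ref{t2}, assuming $r\ge4$. Put $h=H^{1/\gamma}$. We make finitely many small homogeneous perturbations, each chosen after the preceding ones have been fixed. All cut-off functions have degree zero.

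\emph{Step 1: an integrable cone.} We use the homogeneous Birkhoff normal form (see \cite{Gui}). Near the cone over an elliptic orbit there are symplectic coordinates $(I_1,\theta_1,z_2,\dots,z_n)$, of degrees $1,0,\frac12,\dots,\frac12$, in which
\[
h=I_1\Bigl(\omega_1+\sum_{i\ge2}\omega_i|u_i|^2+O(|u|^3)\Bigr),\qquad u=z/\sqrt{I_1}.
\]
If the $\omega_i$ are rationally independent, the coordinates can be chosen so that
\[
h=I_1\bigl(\Pi(|u_2|^2,\dots,|u_n|^2)+O(|u|^{r+1})\bigr)
\]
with a polynomial $\Pi$. The first form comes from the contact tubular neighbourhood theorem and Floquet's theorem. The second is obtained by removing non-resonant monomials with flows of Hamiltonians of degree one.

By small perturbations, make the $\omega_i$ rationally independent and then make the Hessian of $\Pi$ at zero non-degenerate. Cutting off the remainder on $|u|\le\delta$ costs $O(\delta)$ in $C^r$. On a small cone, $h$ is now a function of the actions $I_1$ and $I_i=|z_i|^2$ alone, and its Hessian has rank $n-1$.

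\emph{Step 2: constant frequencies.} The direction of $\nabla h$ is a locally invertible function of the direction of $I$. Hence it is rational on some ray with all $I_i>0$. Make a unimodular change to action-angle variables $(L,P;\phi,\psi)$, with $P\in\R^{n-1}$, such that $dh$ is a positive multiple of $dL$ on this ray. Euler's identity gives $L>0$ there. Then $h=Lf(x)$, where $x=P/L$, and the ray is a non-degenerate critical point of $f$.

By the Morse lemma, $f=f_0+\frac12\sum\pm y_i^2$ in coordinates $y=y(x)$. Near $\psi=0$ put $\eta=(\partial x/\partial y)^{\mathsf T}\psi$. The canonical one-form becomes
\[
L(d\phi+x\cdot d\psi)=L\bigl(d\tilde\phi+\tfrac12(y\cdot d\eta-\eta\cdot dy)\bigr),\qquad
\tilde\phi=\phi+x\cdot\psi-\tfrac12y\cdot\eta .
\]
Add to $h$ the term $\frac12\mu^2L\sum\pm\eta_i^2$, with the same signs, multiplied by a fixed cut-off equal to $1$ near $y=\eta=0$. For small $\mu>0$ this is a small perturbation. The functions $L$ and $L(y_i^2+\mu^2\eta_i^2)/(2\mu)$ are action variables, and $h$ is linear in them. Renaming them $I_1,\dots,I_n$, we have
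\[
H=(\omega\cdot I)^\gamma\qquad\text{on }\ \cK=\{I_i<\delta_0I_1\text{ for }i\ge2\},
\]
with a new constant vector $\omega$ and a small $\delta_0$. This will be $H_0$.

\emph{Step 3: two resonances.} Write $\bI=(I_1,I_2)$ and $I_\perp=(I_3,\dots,I_n)$. We describe the forcing on
\[
\cK_1=\{\delta_0/4<I_2/I_1<3\delta_0/4,\ \ |I_\perp|<\delta_0I_1/2\},
\]
and extend it by a fixed cut-off supported in $\cK\cap\{I_2>0\}$. Choose non-proportional primitive integer linear forms $L_1(\bI)$, $L_2(\bI)$ and numbers $c_i>0$ such that both $c_iL_i$ are very close to $\omega_1I_1+\omega_2I_2$. In particular, $L_i>0$ on $\cK$.

Take vectors $e_0,e_1$ on two different rays of the $\bI$-plane, with slopes in $(\delta_0/4,3\delta_0/4)$. The cross-ratio
\[
\lambda=\frac{L_2(e_1)L_1(e_0)}{L_2(e_0)L_1(e_1)}
\]
differs from $1$. Exchanging $L_1$ and $L_2$ if necessary, we have $\lambda>1$. Scale $e_1$ so that $L_1(e_1)=L_1(e_0)$, and put $e_2=\lambda e_0$. Then
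\begin{equation}\label{cyc}
L_i(e_i)=L_i(e_{i-1}),\qquad i=1,2 .
\end{equation}

Passage $i$ will carry the ray of $e_{i-1}$ to that of $e_i$. Complete $L_i$ to a unimodular pair $(L_i,P_i)$. Let $\psi$ be the angle conjugate to $P_i$, and let $x=P_i/L_i$. For a small $\sigma>0$ take
\[
H=(c_iL_i+\omega_\perp\cdot I_\perp)^\gamma+\sigma L_i^\gamma k,\qquad k=(x-\xi)^2-b(1+\cos\psi).
\]
First raise $b$ from $0$ to a small value $b_0$, with $\xi=x(e_{i-1})$. Next move $\xi$ to $x(e_i)$. Then lower $b$ to $0$. The cycle consists of passages 1 and 2, joined to each other and to $H_0$ by linear interpolation, which conserves the actions on $\cK_1$. Choosing first the forms $c_iL_i$ and then $\sigma$ makes the forcing as $C^r$-small as we wish.

Passage $i$ conserves $L_i$ and $I_\perp$. It reduces to (\ref{red}) on the cylinder $(x,\psi)$, with $\Lambda=\sigma L_i^{\gamma-1}$. While $b$ varies, (S) holds with $o=(\xi,\pi)$, because $\partial_tk=-\dot b(1+\cos\psi)$. The two components of a positive level are exchanged by $(x,\psi)\mapsto(2\xi-x,-\psi)$. While $\xi$ varies, (R) holds if $A^*$ is less than the area inside the separatrix at $b=b_0$. On $\{A\le A^*\}$ we have $|x-\xi|=O(\sqrt{b_0})$. Solutions with $A\le A^*$ and small $|I_\perp|/I_1$ therefore remain in $\cK_1$.

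\emph{Step 4: iteration.} At $b=0$ we have $A=4\pi|x-\xi|$. By Lemma~\ref{cross}, a passage preserves small values of $|x-\xi|$ up to $\eps$. The exceptional set is thin, since $\Lambda$ grows as a positive power of the energy. Unimodularity gives
\[
|\det(e,\bI)|=L_i(e)\,L_i(\bI)\,|x(\bI)-x(e)| .
\]
Put $v=L_1(\bI)$, extended outside $\cK$ by $H_0^{1/\gamma}$. By (\ref{cyc}), the value of $|\det(e_i,\bI)|$ after passage $i$ differs by $O(\eps v)$ from the value of $|\det(e_{i-1},\bI)|$ before it.

Let $\Delta=|\det(e_0,\bI)|/v$ at the start of the period. The conservation of $L_i$ and (\ref{cyc}) show that after passage $i$ the vector $\bI$ equals $v\,(e_i+O(\Delta+\eps))/L_1(e_0)$. Since $e_2=\lambda e_0$, we obtain
\begin{equation}\label{loc}
v'/v=\lambda+O(\Delta+\eps),\qquad\lambda\Delta'v'=\Delta v+O(\eps v),\qquad I_\perp'=I_\perp
\end{equation}
outside a thin set $B_\eps$. Take $\delta$ small, and then $\eps$ much smaller. The open cone
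\[
\cC=\cK_1\cap\{\Delta<\delta,\ |I_\perp|<\delta v\}
\]
satisfies (\ref{in}), with $\sqrt\lambda$ in place of $\lambda$ and $B=B_\eps\cup\{v\le1\}$. By Lemma~\ref{iter}(a), all its points outside a set of finite volume escape. By part (b), along almost all of these orbits (\ref{loc}) holds with $\eps\to0$. Hence $\Delta\to0$, $I_\perp/v\to0$ and $v'/v\to\lambda$. These orbits accelerate with factor $\lambda^\gamma$. \qed

\subsection{Quartic potential}\label{quartic}

We prove Theorem~\ref{t3}. Identify $\R^6$ with $\mathbb C^3$, and let $J_a=\operatorname{Im}(\bar q_ap_a)$, $a=1,2,3$, be the angular momenta. The potential is
\[
U_t=|q|^4+MV_t(q),
\]
where $M$ is a large constant. For $\{i,l\}=\{1,2\}$ and $0\le\sigma\le\pi/2$ put
\begin{align*}
V^{i,0}_\sigma&=\tfrac18\bigl(|q_i|^2+|q_3|^2-|q_l|^2\bigr)^2+|q_3q_l\cos\sigma-q_iq_l\sin\sigma|^2,\\
V^{i,2}_\sigma&=\tfrac18\bigl(|q_i|^2+|q_3|^2-|q_l|^2\bigr)^2+|q_3\bar q_l\cos\sigma-q_iq_l\sin\sigma|^2 .
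\end{align*}
These two forms coincide at $\sigma=0$ and at $\sigma=\pi/2$. The cycle $V_t$ has six stages:
\begin{itemize}
\item[1.] $V^{1,0}_\sigma$, with $\sigma$ increasing from $0$ to $\pi/2$;
\item[2.] $V^{1,2}_\sigma$, with $\sigma$ decreasing to $0$;
\item[3.] linear interpolation from $V^{1,2}_0$ to $V^{2,0}_0$;
\item[4--6.] the same three stages with $q_1$ and $q_2$ exchanged.
\end{itemize}
The form $V^{i,m}_\sigma$ is invariant under the torus action
\[
(q_i,q_l,q_3)\mapsto(e^{\ii\varphi}q_i,\ e^{\ii\vartheta}q_l,\ e^{\ii(\varphi+m\vartheta)}q_3).
\]
It therefore conserves the vector $L=(L_1,L_2)$, where
\begin{equation}\label{mom}
L_i=J_i+J_3,\qquad L_l=J_l+mJ_3 .
\end{equation}
In stages 3 and 6, and at all junctions between stages, the potential is invariant under rotation of each $q_a$ separately. In stages 3 and 6 we keep the torus action of the preceding stage.

Let $\cE(t,L)$ be the minimum of $H_t$ for a given $L$, and let $W=H_t-\cE$. We will show that $W$ grows more slowly than $\cE$. Until $M$ is fixed, constants are independent of $M$ unless marked otherwise.

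\emph{Step 1: the minimum.} Write $c=\cos\sigma$, $s=\sin\sigma$ and $\beta=\sqrt{1+m^2c^2s^2}$. In the coordinates $(q_i,q_l,q_3)$, the vectors
\[
f_0=\frac{(c,1,s)}{\sqrt2},\quad f_1=\frac{(c,-1,s)}{\sqrt2},\quad f_2=(-s,0,c),\quad f_3=\frac{\ii\,(-s,-mcs,c)}{\beta}
\]
are orthonormal and orthogonal to the torus orbit of $f_0$. The zero set of $V_t$ is the cone over this orbit, on which the torus acts freely. The slice $q=\sum x_af_a$ gives coordinates $x=(x_0,x_\perp)$ on the quotient near this cone. Substitution gives
\begin{equation}\label{V}
V_t=\tfrac12x_0^2\,(x_1^2+x_2^2+\beta^2x_3^2)+O(|x_\perp|^3).
\end{equation}
The same holds in stages 3 and 6, with $\sigma=0$.

By scaling, take $|L|=1$. Eliminating the two cyclic angles, and denoting by $y$ the momenta conjugate to $x$, we obtain the reduced Hamiltonian
\[
\tfrac12|y-\mathcal A(x)|_x^2+MV_t(x)+\mathcal B(x),\qquad \mathcal B=|q|^4+\tfrac12\langle\mathbb I(q)^{-1}L,L\rangle .
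\]
Here $\mathbb I$ is the Gram matrix of the two generators of the action, and the norm $|\cdot|_x$ is Euclidean at $x_\perp=0$. This norm, the one-form $\mathcal A$ and the function $\mathcal B$ are smooth in $(t,L,x)$ and independent of $M$. Define $r(t,L)>0$ by $4r^6=\langle\mathbb I(f_0)^{-1}L,L\rangle$. Then $\mathcal B(x_0,0)=x_0^4+2r^6/x_0^2$. Its only critical point with $x_0>0$ is $x_0=r$, where the second derivative is $24r^2$.

Testing at $x=(r,0)$ gives $\cE\le3r^4$. At a global minimiser, $V_t$ is therefore $O(1/M)$, and $|q|,|p|$ are bounded. Also $|q|$ is bounded below, since $1=|L|\le C|q||p|$. So for large $M$ every minimiser lies in our chart, and the equations for a critical point give $x_\perp=O(1/M)$. Apply the implicit function theorem in the variables $(x_0,Mx_\perp)$, with parameter $1/M$. It shows that the reduced minimiser is unique, and that these variables are smooth functions of $(t,L,1/M)$, with $x_0=r+O(1/M)$. In particular, for fixed $M$, small $W$ implies closeness to the minimiser.

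\emph{Step 2: one stage.} Let $\xi$ and $\delta y$ be the deviations of $x$ and $y$ from the minimiser. Choose, smoothly in $(t,L,1/M)$, a symmetric matrix $\mathcal S$ whose $x_0$-column equals that of $D\mathcal A$ at the minimiser. The variables $\xi$ and $\eta=\delta y-\mathcal S\xi$ are symplectic. By (\ref{V}), the quadratic part of $W$ is
\[
Q=\tfrac12\sum_{a=0}^3(\eta_a^2+\Omega_a^2\xi_a^2)+R,\qquad
(\Omega_0,\dots,\Omega_3)=r\,(\sqrt{24},\sqrt M,\sqrt M,\beta\sqrt M).
\]
Each monomial of $R$ either has a coefficient $O(1/M)$, or contains one of $\xi_1,\xi_2,\xi_3$ and has a coefficient $O(1)$. The time derivatives of the coefficients obey the same bounds. Every such term is bounded by $CM^{-1/2}Q$, and $Q$ is positive definite.

Pass to the symplectic variables $\sqrt{\Omega_a}\,\xi_a$ and $\eta_a/\sqrt{\Omega_a}$. Both squares with index $a$ now have the coefficient $\Omega_a/2$. Since the $\partial_t\ln\Omega_a$ are bounded, in this frame
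\[
\partial_tQ\le\bigl(\partial_t\ln r+\max\{\partial_t\ln\beta,0\}+CM^{-1/2}\bigr)Q .
\]
In stages 2 and 5, $\beta$ rises from $1$ to $\sqrt2$ and falls back. In the other stages $\beta=1$.

For general $L\ne0$, rescaling to $|L|=1$ gives (\ref{red}) with $\Lambda=|L|^{1/3}$. Put $Z=W/r$, which has degree one. Lemma~\ref{min}, with $\eps=M^{-1/2}$, gives for small $Z/|L|$ and large $|L|$
\begin{equation}\label{stage}
Z_{\rm end}\le e^{CM^{-1/2}}(\max\beta)\,Z_{\rm start}+C_M|L|^{2/3}.
\end{equation}

\emph{Step 3: a junction.} At a junction the definition of $L$ changes. One coordinate $q_*$ vanishes on the zero set of $V_t$: it is $q_3$ if $\sigma=0$, and $q_i$ if $\sigma=\pi/2$. Let $p_*$ and $J_*$ be its momentum and angular momentum. By (\ref{mom}),
\[
L^{\rm new}=\mathsf DL^{\rm old}+O(|J_*|).
\]
Here $\mathsf D$ is the identity if $\sigma=0$, and the shear $L_l\mapsto L_l+2L_i$ if $\sigma=\pi/2$.

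For either torus action, the minimisers form a single orbit. This set is also invariant under rotation of $(q_*,p_*)$ alone. Since the torus acts freely on the other two coordinates, we must have $q_*=p_*=0$ on it. Hence $\cE^{\rm new}(\mathsf DL)=\cE^{\rm old}(L)$. Likewise $r^{\rm new}(\mathsf DL)=r^{\rm old}(L)$, because $2r^6$ is the kinetic energy of the motion along the orbit of $f_0$ with the given angular momenta.

Near the minimiser, with $|L|=1$, we have $W\ge Q/2$. Also $|q_*|^2=\xi_2^2+\xi_3^2\le CQ/M$. On the slice, $p_*$ is a smooth function, independent of $M$, that vanishes at the minimiser, so $|p_*|^2\le CQ$. Therefore $|J_*|\le CM^{-1/2}W$. The derivatives of $r$ and $\cE$ with respect to $L$ are bounded; for $\cE$ the derivative is $\mathbb I^{-1}L$ at the minimiser. Consequently, for small $Z/|L|$,
\begin{equation}\label{junc}
Z^{\rm new}\le e^{CM^{-1/2}}Z^{\rm old},\qquad L^{\rm new}=\mathsf DL^{\rm old}+O(Z^{\rm old}).
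\end{equation}

\emph{Step 4: iteration.} Over one period the factors $\max\beta$ multiply to $2$. Fix $M$ so large that the remaining factors in (\ref{stage}) and (\ref{junc}) multiply to at most $3/2$. Composing the two shears, we obtain, for small $Z/|L|$ and large $|L|$,
\begin{equation}\label{final}
Z'\le3Z+C|L|^{2/3},\qquad
L'=\begin{pmatrix}5&2\\2&1\end{pmatrix}L+O\bigl(Z+|L|^{2/3}\bigr).
\end{equation}
The matrix has eigenvalues $\lambda^{\pm1}$, where $\lambda=3+2\sqrt2>5$. Let $L_\pm$ be the components of $L$ along its unit eigenvectors, and put
\[
\cC=\{|L_-|<L_+,\ Z<\delta L_+\}.
\]
This cone is open and non-empty, and on it the energy is comparable to $L_+^{4/3}$. For small $\delta$ and large $L_+$, (\ref{final}) gives
\[
L_+'\ge5L_+,\qquad|L_-'|<L_+,\qquad\frac{Z'}{L_+'}\le\frac35\,\frac Z{L_+}+CL_+^{-1/3}<\delta .
\]
So every orbit that starts in $\cC$ at large energy stays there, and $Z/L_+$ tends to zero exponentially. By (\ref{final}), $L_+'/L_+-\lambda$ is then summable along the orbit, and $L_-/L_+\to0$. Hence $\lambda^{-j}L\circ F^j$ converges to a non-zero expanding eigenvector. Finally $E=\cE+rZ$, where $\cE$ and $r$ are continuous and homogeneous in $L$ of degrees $4/3$ and $1/3$. Therefore $\lambda^{-4j/3}E_j$ has a positive limit. \qed

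\end{document}
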